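\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{bv}{Theorem}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Two primes and an almost-prime: a short proof]{A short proof that bounded length intervals contain two primes and an almost-prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard deduced from Zhang's work that infinitely many intervals of length $10^8$ contain two primes and a number with at most 31 prime factors. By the later Maynard--Tao sieve, the third number can be taken to be prime. We give a short proof of this stronger statement from the Bombieri--Vinogradov theorem. Our sieve weights are built from functions whose correlations are all non-negative, so the two quadratic forms of the sieve can be bounded without being diagonalized or evaluated.
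\end{abstract}
\maketitle

\section{Introduction}
This note concerns how closely the primes $p_1<p_2<\cdots$ can cluster. Put
\begin{equation}
H_m=\liminf_n\,(p_{n+m}-p_n).
\end{equation}
The prime $k$-tuples conjecture predicts that $H_1=2$ and $H_2=6$.

Building on the method of Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}, Zhang \cite{Zhang} proved that $H_1<7\cdot 10^7$. His argument gave no bound for $H_2$. As a substitute, Maynard \cite{MaynardII} found two primes and a number with at most 31 prime factors in infinitely many intervals of length $10^8$. That proof uses Zhang's theorem on primes in progressions to large moduli, together with divisor sum estimates of Ho and Tsang \cite{HoTsang}.

Soon afterwards Maynard \cite{MaynardSmall} and, independently, Tao introduced a multidimensional sieve which shows that every $H_m$ is finite. The Polymath project \cite{Polymath} obtained
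\begin{equation}
H_2\le 398130.
\end{equation}
A recent preprint of Lewulis \cite{Lewulis} lowers this to $31140$, and reports a further claimed improvement to $20370$.

The multidimensional sieve gives the simplest route to the theorem of \cite{MaynardII} that we know of in the literature, because it can be run with the following classical result in place of Zhang's (see \cite{Bombieri} or \cite[Chapter 28]{Davenport}). Here $\pi(x;d,c)$ counts the primes $p\le x$ with $p\equiv c\pmod d$.
\begin{bv}[Bombieri--Vinogradov]
For any fixed $\theta<1/2$ and $A>0$,
\begin{equation}\label{eq:BV}
\sum_{d\le x^\theta}\max_{(c,d)=1}\Bigl|\pi(x;d,c)-\frac{\operatorname{Li}(x)}{\phi(d)}\Bigr|\ll_{\theta,A}\frac{x}{(\log x)^A}.
\end{equation}
\end{bv}
Most of the work on that route goes into asymptotic formulae for two quadratic forms. In \cite{MaynardSmall} each form is approximately diagonalized by its own change of variables, after M\"obius inversion in $k(k-1)$ auxiliary variables, where $k$ is the dimension of the sieve. The off-diagonal terms are estimated, the two sets of variables are compared, and a mean value theorem for multiplicative functions is applied in each coordinate. In \cite{Polymath} the forms are evaluated instead through Fourier integrals and asymptotics for Euler products. Both arguments then pass, by smooth approximation, to a variational problem.

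We show that the asymptotic formulae can be dispensed with. After a change in the weights, both forms have non-negative entries. One is then bounded above by its row sums, and the other is bounded below by discarding terms. The only sums left to evaluate are three harmonic sums in one variable, for which the integral test suffices.

\section{Main result}
\begin{thrm}\label{thrm:Main}
For infinitely many integers $n$, the interval $[n,n+10^8]$ contains three primes. In particular, it contains two primes and a third number with at most 31 prime factors.
\end{thrm}
We assume only \eqref{eq:BV} and Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$. Every numerical inequality can be checked by hand.

The statement is not new, and our proof is a version of the Maynard--Tao method. The sum \eqref{eq:S} comes from \cite{GPY}. From \cite{MaynardSmall} we take the use of weights indexed by $k$-tuples, the shape of the coefficients $y_\br$, the second moment bound which controls their truncation, and the standard treatment of small primes and error terms. The probabilistic form of the second moment bound follows Tao and \cite{Polymath}.

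What we believe to be new is the choice of local factors \eqref{eq:psi}, and the use of their positivity. When written in terms of the diagonalizing variables, the weights of \cite{MaynardSmall} have the form \eqref{eq:F}, with the normalized Ramanujan sum $(1-p\one_{p|n+h_i})/(p-1)$ in place of our $\psi_{p,i}(n)$. For different $i$ those functions are negatively correlated, so terms cannot simply be dropped.

We claim no novelty for working one prime at a time or for the row sum bound, which is Schur's test. Related calculations appear in \cite{MaynardDense}. We also recall mean-zero local factors and row sums being used in a 2026 OpenAI preprint on long gaps between primes, although we have not been able to confirm this.

\section{Proof of Theorem \ref{thrm:Main}}
Let $k=10^6$, so that $13<\log k<14$. Let $h_1,\dots,h_k$ be distinct integers in $[0,10^8]$ such that $\Pi(n)=\prod_{i=1}^k(n+h_i)$ has no fixed prime divisor. We exhibit such integers below. Put
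\begin{equation}
D_0=10^{15},\qquad W=\prod_{p\le D_0}p,
\end{equation}
and use the Chinese remainder theorem to fix $a$ with $(\Pi(a),W)=1$. All of these quantities are constants, and implied constants may depend on them. Asymptotic notation refers to $N\to\infty$.

Let $\chi$ be the indicator function of the primes. For a real-valued function $F$ we form the sum
\begin{equation}\label{eq:S}
S=\sum_{\substack{N<n\le 2N\\ n\equiv a\ (\mathrm{mod}\ W)}}\Bigl(\sum_{m=1}^k\chi(n+h_m)-2\Bigr)F(n)^2=\sum_{m=1}^kS_2^{(m)}-2S_1,
\end{equation}
where
\begin{equation}
S_1=\sum_{\substack{N<n\le 2N\\ n\equiv a\ (\mathrm{mod}\ W)}}F(n)^2,\qquad
S_2^{(m)}=\sum_{\substack{N<n\le 2N\\ n\equiv a\ (\mathrm{mod}\ W)}}\chi(n+h_m)F(n)^2.
\end{equation}
If $S>0$, then for some $n\in(N,2N]$ at least three of the $n+h_i$ are prime.

We now choose $F$. For a prime $p>D_0$ and $1\le i\le k$, put $\beta_p=1-k/p$ and
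\begin{equation}\label{eq:psi}
\psi_{p,i}(n)=\begin{cases}1/p,\qquad&p\nmid\Pi(n),\\ -\beta_p,&p\mid n+h_i,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Let
\begin{equation}
z=N^{1/(70k)},\qquad u(t)=1+\frac{\log t}{\log z},\qquad \mathcal{R}=\{t\in\mathbb{N}:\ t\le z^{k-1},\ (t,W)=1\},
\end{equation}
so that $1\le u(t)\le k$ on $\mathcal{R}$. For a tuple $\br=(r_1,\dots,r_k)$ we write $r=r_1\cdots r_k$, and likewise for $\bs$. Let $\mathcal{D}$ be the set of $\br\in\mathcal{R}^k$ for which $r$ is square-free and $r\le z^{17k}$. We take
\begin{equation}\label{eq:F}
F(n)=\sum_{\br\in\mathcal{D}}y_\br\Psi_\br(n),\qquad y_\br=\prod_{i=1}^k\frac{1}{u(r_i)},\qquad \Psi_\br(n)=\prod_{i=1}^k\prod_{p|r_i}\psi_{p,i}(n).
\end{equation}
The estimates we need are as follows.
\begin{prpstn}\label{prpstn:Main}
Let $F$ be given by \eqref{eq:F}, and let
\[L=\frac{\phi(W)}{W}\log z,\qquad V=\frac{N}{W}\Bigl(1-\frac1k\Bigr)^kL^k.\]
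Then, for $1\le m\le k$,
\[S_1\le(1+o(1))V,\qquad S_2^{(m)}\ge\Bigl(\frac{(\log k)^2}{80(k-1)}+o(1)\Bigr)V.\]
\end{prpstn}
Inserting these bounds in \eqref{eq:S} and using $\log k>13$, we find that
\begin{equation}
S\ge\Bigl(\frac{169}{80}-2+o(1)\Bigr)V,
\end{equation}
which is positive for all large $N$.

It remains to find the $h_i$, for which Chebyshev's argument is enough. Every prime power dividing $\binom{2t}{t}$ is at most $2t$, so $2^t\le\binom{2t}{t}\le(2t)^{\pi(2t)}$. Since $10^8<2^{27}$ and $\pi(k)\le k/2$, this gives
\begin{equation}
\pi(10^8)-\pi(k)\ge\frac{5\cdot10^7}{27}-\frac{k}{2}>k.
\end{equation}
We may therefore take the $h_i$ to be distinct primes in $(k,10^8]$. A prime $p\le k$ does not divide $\Pi(0)$, and modulo a prime $p>k$ the polynomial $\Pi$ has at most $k<p$ roots. Hence $\Pi$ has no fixed prime divisor, and Theorem \ref{thrm:Main} follows from the proposition.

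We remark that the same proof applies to any $k\ge2$ distinct integers $h_i$ for which $\Pi$ has no fixed prime divisor. One takes an integer $D_0$ larger than $300(k+1)^2$ and all $|h_i-h_j|$, and replaces the numbers $14$, $17$, $70$ by $\ell$, $\ell+3$, $4\ell+14$, where $\ell=1+\log k$. Then $\gg\log k$ of the $n+h_i$ are prime for infinitely many $n$, with an absolute implied constant. This recovers the finiteness of every $H_m$.

\section{Lemmas}
We begin with the correlations at a single prime $p>D_0$. Put $\psi_{p,0}=1$. For $0\le i,j\le k$, let $g_p(i,j)$ be the average of $\psi_{p,i}\psi_{p,j}$ over all residue classes modulo $p$. For $1\le m\le k$, let $g_p^{(m)}(i,j)$ be its average over the $p-1$ classes other than $-h_m$. Both are symmetric in $i$ and $j$, and equal $1$ when $i=j=0$.

\begin{lmm}\label{lmm:Local}
All the numbers $g_p(i,j)$ and $g_p^{(m)}(i,j)$ are non-negative. Moreover,
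\begin{align}
\sum_{j=0}^kg_p(0,j)&=1,& \sum_{j=0}^kg_p(i,j)&\le\frac1p\quad(i\ne0),\label{eq:Rows}\\
g_p^{(m)}(m,0)&\ge\frac{\beta_p^2}{p},& g_p^{(m)}(j,j)&\ge\frac{\beta_p^2}{p}\quad(j\ne0,m).\label{eq:Entries}
\end{align}
\end{lmm}
\begin{proof}
The classes $-h_1,\dots,-h_k$ are distinct modulo $p$, so $p\nmid\Pi(n)$ for a proportion $\beta_p$ of all classes. For $i,j\ne0$ we read off from \eqref{eq:psi} that
\[g_p(i,0)=\frac{\beta_p}{p}-\frac{\beta_p}{p}=0,\qquad g_p(i,j)=\frac{\beta_p}{p^2}+\one_{i=j}\frac{\beta_p^2}{p}.\]
Thus $g_p\ge0$, and \eqref{eq:Rows} holds because $k\beta_p/p^2+\beta_p^2/p=\beta_p/p$.

If $i$ or $j$ lies outside $\{0,m\}$, then $\psi_{p,i}\psi_{p,j}$ vanishes at $-h_m$, and so $g_p^{(m)}(i,j)=\frac{p}{p-1}g_p(i,j)$. This is non-negative, and gives the second bound in \eqref{eq:Entries}. If $i,j\in\{0,m\}$, then $\psi_{p,i}\psi_{p,j}\ge0$ on every class other than $-h_m$, so again $g_p^{(m)}(i,j)\ge0$. Finally, $g_p^{(m)}(m,0)=\beta_p/(p-1)\ge\beta_p^2/p$.
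\end{proof}

A tuple $\br\in\mathcal{D}$ is determined by a labelling of the primes $D_0<p\le N$: put $\br(p)=i$ if $p\mid r_i$, and $\br(p)=0$ if $p\nmid r$. For $\br,\bs\in\mathcal{D}$ we define
\begin{equation}
G(\br,\bs)=\prod_{D_0<p\le N}g_p(\br(p),\bs(p)),\qquad Q=\sum_{\br,\bs\in\mathcal{D}}y_\br y_\bs G(\br,\bs).
\end{equation}
We define $G^{(m)}$ and $Q^{(m)}$ in the same way, with $g_p^{(m)}$ in place of $g_p$.

\begin{lmm}\label{lmm:Transfer}
Let $X=\operatorname{Li}(2N)-\operatorname{Li}(N)$. Then
\[S_1=\frac{N}{W}Q+O(N),\qquad S_2^{(m)}=\frac{X}{\phi(W)}Q^{(m)}+O(N).\]
\end{lmm}
\begin{proof}
Expand $F(n)^2$, and consider one pair $\br,\bs\in\mathcal{D}$. The function $\Psi_\br\Psi_\bs$ is periodic modulo $q=[r,s]$, which is square-free, coprime to $W$, and at most $z^{34k}=N^{17/35}$. By the Chinese remainder theorem, its average over all classes $b\pmod q$ is $G(\br,\bs)$, and its average over the $\phi(q)$ classes with $(b+h_m,q)=1$ is $G^{(m)}(\br,\bs)$.

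There are $N/(Wq)+O(1)$ integers $n\in(N,2N]$ with $n\equiv a\pmod W$ and $n\equiv b\pmod q$. If $(b+h_m,q)>1$, then $n+h_m$ is prime for none of them, since $n+h_m>q$. Otherwise it is prime for $X/(\phi(W)\phi(q))+O(\Delta(Wq))$ of them, where
\[\Delta(d)=1+\max_{(c,d)=1}\Bigl|\pi(2N;d,c)-\pi(N;d,c)-\frac{X}{\phi(d)}\Bigr|.\]
Summing over $b$, $\br$ and $\bs$ gives the stated main terms.

To bound the errors, note that $|\psi_{p,i}|\le1$, and that $\sum_{b\bmod p}|\psi_{p,i}(b)|\le2$ for $i\ne0$. Hence $\sum_{b\bmod q}|\Psi_\br(b)\Psi_\bs(b)|\le2^{\omega(q)}$, where $\omega(q)$ is the number of primes dividing $q$. Each $q$ arises from at most $(k+1)^{2\omega(q)}$ pairs $\br,\bs$, and $0<y_\br\le1$. Put $C=2(k+1)^2$. By the trivial bound $\Delta(Wq)\ll N/\phi(q)$ and the Cauchy--Schwarz inequality, both errors are
\[\ll\sum_{q\le N^{17/35}}\mu(q)^2C^{\omega(q)}\Delta(Wq)
\ll\Bigl(N\prod_{p\le N}\Bigl(1+\frac{C^2}{p-1}\Bigr)\Bigr)^{1/2}\Bigl(\sum_{q\le N^{17/35}}\Delta(Wq)\Bigr)^{1/2}.\]
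The product is $O((\log N)^{C^2})$ by Mertens' estimate. Since $17/35<1/2$ and $W$ is fixed, the last sum is $O(N(\log N)^{-C^2})$ by \eqref{eq:BV}.
\end{proof}

We will bound $Q$ and $Q^{(m)}$ in terms of three sums in one variable.
\begin{lmm}\label{lmm:Sums}
For $j=0,1,2$ let $M_j=\sum_{t\in\mathcal{R}}t^{-1}u(t)^{-j}$. Then
\[M_0\sim(k-1)L,\qquad M_1\sim L\log k,\qquad M_2\sim\Bigl(1-\frac1k\Bigr)L.\]
\end{lmm}
\begin{proof}
The summand is decreasing in $t$ and at most $1$. The integral test, applied in each reduced class modulo $W$, gives
\[M_j=\frac{\phi(W)}{W}\int_1^{z^{k-1}}\frac{dt}{t\,u(t)^j}+O(1)=L\int_1^k\frac{du}{u^j}+O(1).\qedhere\]
\end{proof}

\begin{lmm}\label{lmm:Upper}
We have $Q\le M_2^k$.
\end{lmm}
\begin{proof}
Since $g_p\ge0$, we may bound $\sum_{\bs\in\mathcal{D}}G(\br,\bs)$ by summing over all labellings of the primes $D_0<p\le N$. That sum factors, and by \eqref{eq:Rows} it is at most $1/r$. As $G$ is symmetric and non-negative, the inequality $y_\br y_\bs\le(y_\br^2+y_\bs^2)/2$ gives
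\[Q\le\sum_{\br\in\mathcal{D}}y_\br^2\sum_{\bs\in\mathcal{D}}G(\br,\bs)\le\sum_{\br\in\mathcal{D}}\frac{y_\br^2}{r}\le M_2^k.\qedhere\]
\end{proof}

\begin{lmm}\label{lmm:Lower}
For large $N$ we have $Q^{(m)}\ge\frac78M_1^2M_2^{k-1}$.
\end{lmm}
\begin{proof}
After reordering the $h_i$ we may suppose that $m=1$. Given $t_0,t_1,\dots,t_k\in\mathcal{R}$, put
\[\br=(t_0,t_2,\dots,t_k),\quad\bs=(t_1,t_2,\dots,t_k),\quad q=t_0t_1\cdots t_k,\quad U=\sum_{j=2}^ku(t_j).\]
Suppose that $q$ is square-free and $U\le17k$. Then $\log r/\log z=u(t_0)+U-k\le17k$, so $\br\in\mathcal{D}$, and similarly $\bs\in\mathcal{D}$. At each prime $p\mid q$ the pair $(\br(p),\bs(p))$ is $(1,0)$, $(0,1)$, or $(j,j)$ with $j\ge2$. Therefore \eqref{eq:Entries} gives
\begin{equation}\label{eq:Term}
y_\br y_\bs G^{(1)}(\br,\bs)\ge\frac{1}{t_0u(t_0)}\cdot\frac{1}{t_1u(t_1)}\cdot\prod_{j=2}^k\frac{1}{t_ju(t_j)^2}\cdot\prod_{p|q}\beta_p^2.
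\end{equation}
Different choices of $(t_0,\dots,t_k)$ give different pairs $(\br,\bs)$. All the other terms of $Q^{(1)}$ are non-negative by Lemma \ref{lmm:Local}, and we discard them.

To sum \eqref{eq:Term}, regard $t_0,\dots,t_k$ as independent random elements of $\mathcal{R}$, with
\[\mathbb{P}(t_j=t)=\frac{1}{M_1\,t\,u(t)}\quad(j=0,1),\qquad\mathbb{P}(t_j=t)=\frac{1}{M_2\,t\,u(t)^2}\quad(2\le j\le k).\]
Using the inequality $\prod(1-x_i)\ge1-\sum x_i$ for $x_i\in[0,1]$, we obtain
\begin{align}
\frac{Q^{(1)}}{M_1^2M_2^{k-1}}&\ge\mathbb{E}\Bigl(\one_{U\le17k}\,\mu(q)^2\prod_{p|q}\Bigl(1-\frac kp\Bigr)^2\Bigr)\nonumber\\
&\ge1-\mathbb{P}(U>17k)-\sum_{p>D_0}\Bigl(\mathbb{P}(p^2\text{ divides }q)+\frac{2k}{p}\,\mathbb{P}(p\text{ divides }q)\Bigr).\label{eq:Union}
\end{align}

By Lemma \ref{lmm:Sums},
\[\mathbb{E}U=(k-1)\frac{M_1}{M_2}\to k\log k,\qquad\operatorname{Var}U\le(k-1)\frac{M_0}{M_2}\to k(k-1).\]
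For large $N$, then, $U$ has mean at most $14k$ and variance at most $k^2$. Chebyshev's inequality gives $\mathbb{P}(U>17k)\le1/9$.

The set $\mathcal{R}$ is closed under taking divisors and $u$ is increasing, so $\mathbb{P}(t_j=dt)\le\mathbb{P}(t_j=t)/d$ for all $d,t\in\mathbb{N}$. Summing over $t$ shows that $d$ divides $t_j$ with probability at most $1/d$. Hence $p$ divides $q$ with probability at most $(k+1)/p$. If $p^2$ divides $q$, then either $p^2$ divides some $t_j$ or $p$ divides two of them; by independence, this has probability at most $(k+1)^2/p^2$. The sum over $p$ in \eqref{eq:Union} is therefore at most
\[\sum_{p>D_0}\frac{3(k+1)^2}{p^2}\le\frac{3(k+1)^2}{D_0}<\frac{1}{100}.\]
Since $1-1/9-1/100>7/8$, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prpstn:Main}}
By Lemma \ref{lmm:Sums} we have $NM_2^k/W\sim V$. Also $N=o(V)$, because $L\to\infty$. The bound for $S_1$ now follows from Lemmas \ref{lmm:Transfer} and \ref{lmm:Upper}.

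For $S_2^{(m)}$ we combine Lemmas \ref{lmm:Transfer}, \ref{lmm:Sums} and \ref{lmm:Lower} with $X\sim N/\log N$. This gives
\begin{align}
S_2^{(m)}&\ge\Bigl(\frac78+o(1)\Bigr)\frac{W}{\phi(W)\log N}\cdot\frac{M_1^2}{M_2}\cdot\frac{NM_2^k}{W}+O(N)\nonumber\\
&=\Bigl(\frac78\cdot\frac{\log z}{\log N}\cdot\frac{k(\log k)^2}{k-1}+o(1)\Bigr)V.
\end{align}
Since $\log z/\log N=1/(70k)$, this is the stated bound. The proposition, and with it Theorem \ref{thrm:Main}, is proved.

\begin{thebibliography}{99}
\bibitem{Bombieri} E. Bombieri, On the large sieve. \emph{Mathematika} 12 (1965), 201--225.
\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, third edition. Graduate Texts in Mathematics 74, Springer, 2000.
\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y\i ld\i r\i m, Primes in tuples I. \emph{Ann. of Math. (2)} 170 (2009), 819--862.
\bibitem{HoTsang} K.-H. Ho and K.-M. Tsang, On almost prime $k$-tuples. \emph{J. Number Theory} 120 (2006), 33--46.
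\bibitem{Lewulis} P. Lewulis, Clusters of primes revisited. Preprint (2026), arXiv:2610.41113.
\bibitem{MaynardII} J. Maynard, Bounded length intervals containing two primes and an almost-prime II. arXiv preprint (June 2013).
\bibitem{MaynardSmall} J. Maynard, Small gaps between primes. \emph{Ann. of Math. (2)} 181 (2015), 383--413.
\bibitem{MaynardDense} J. Maynard, Dense clusters of primes in subsets. \emph{Compos. Math.} 152 (2016), 1517--1554.
\bibitem{Polymath} D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes. \emph{Res. Math. Sci.} 1 (2014), Art. 12.
\bibitem{Zhang} Y. Zhang, Bounded gaps between primes. \emph{Ann. of Math. (2)} 179 (2014), 1121--1174.
\end{thebibliography}
\end{document}
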